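# A short coupling proof of rapid mixing for Bayesian CART

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Ročková proved that dyadic Bayesian CART mixes in polynomial time when the signal is connected. We prove a stronger bound from one second-moment estimate and a coupling of two independent chains. The proof needs no canonical paths, spectral gap, posterior consistency theorem or lower bound on the posterior. The same two lemmas give their theorems for the Twiggy and informed samplers. Changing the weights in the proof shows that the worst-case mixing time for connected signals is of order $n\log n$ at full depth.

## 1. Setting and results

### The model

We use the setting of [1]. The data are $Y_i=f_0(i/n)+\varepsilon_i$ for $1\le i\le n$, where the $\varepsilon_i$ are independent standard normals and $n$ is a power of 2. All results are asserted with probability at least $1-4/n$, so we may assume $n\ge 8$. Logarithms are natural.

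Fix a depth $L\ge1$ with $N:=2^L\le n/2$. Let $V=\{(l,k):0\le l<L,\ 0\le k<2^l\}$ be the complete binary tree with $N-1$ nodes, and let $\psi_v$ be the Haar wavelet at $v\in V$. A *tree* is a possibly empty set $T\subseteq V$ closed under taking parents. It records the nodes that are split. In the notation of [1], $\mathcal T_{int}=T\cup\{(-1,0)\}$.

Throughout we assume
$$
c\ge \tfrac52,\qquad A\ge 9\sqrt c,\qquad f_0=\beta_0+\sum_{v\in B}\beta_v\psi_v,\qquad |\beta_v|\ge \frac{A\log n}{\sqrt n}\quad(v\in B),
$$
for some $B\subseteq V$. Nodes in $B$ are *signal* nodes. The others are *noise* nodes and have $\beta_v=0$. Let $T^*$ be the smallest tree containing $B$. The signal is *connected* if $B=T^*$. This is Assumption 1(a) of [1].

The prior mass of $T$ is proportional to $p^{|T|}(1-p)^{|T|+1}$, where $p=n^{-c}$. Given $T$, the intercept and the coefficients indexed by $T$ are independent standard normals, and the other coefficients vanish. The Haar design is orthogonal, so
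$$
z_v:=n^{-1/2}\sum_i\psi_v(i/n)Y_i=\sqrt n\,\beta_v+\xi_v,
$$
with independent standard normals $\xi_v$. In the Bayesian model, including $v$ in $T$ changes the marginal law of $z_v$ from $\mathcal N(0,1)$ to $\mathcal N(0,n+1)$. The posterior is therefore
$$
\pi(T)\propto w(T):=\prod_{v\in T}w_v,\qquad
w_v=\frac{p(1-p)}{\sqrt{n+1}}\exp\Big(\frac{n z_v^2}{2(n+1)}\Big). \tag{1}
$$

### The sampler

The Metropolis–Hastings kernel with proposal $S$ satisfies, for $T'\ne T$,
$$
K(T,T')=\min\Big\{S(T,T'),\ \frac{\pi(T')}{\pi(T)}S(T',T)\Big\}\le\frac{\pi(T')}{\pi(T)}. \tag{2}
$$
As in [1], $\tau_\epsilon$ is the worst-case total variation mixing time of the lazy kernel $P=(I+K)/2$, for $0<\epsilon<1$.

Every sampler below first chooses GROW or PRUNE by a fair coin. The choice is forced at $\emptyset$ and at $V$.

In *Bayesian CART*, GROW splits a uniformly chosen terminal node. There are $|T|+1\le N$ of these, and it will not matter whether those at depth $L$ are excluded or proposed and rejected. PRUNE removes a uniformly chosen node of $T$ with no child in $T$. There are at most $N/2$ of these. Thus
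$$
S\ge \frac1{2N}\ \text{ for every legal addition},\qquad S\ge\frac1N\ \text{ for every legal removal}. \tag{3}
$$
The Twiggy sampler, which has a parameter $D>1$, and the informed samplers are defined in Section 3.

### Previous results

Put $D_L=(D^L-1)/(D-1)$. Assuming also that $|\beta_v|<C_{f_0}$, put
$$
\Lambda=n\big[(c+\tfrac12)\log(1+n)+|\mathcal T^*_{int}|C_{f_0}^2+1\big]+4|\mathcal T^*_{int}|\log n .
$$
For large $A$, Kim and Ročková [1] give the following bounds. We use the numbering of their arXiv version.

- **Theorem 3 (the main theorem).** If $c>5/2$ and the signal is connected, Bayesian CART has $\tau_\epsilon\le 8N^2\{\Lambda+\log(2/\epsilon)\}$.
- **Theorem 4.** If $c>5/2+\log D$ and $|\mathcal T^*_{int}|\lesssim\log^2n$, the Twiggy sampler has $\tau_\epsilon\le 8N^2D_L\{\Lambda+\log(2/\epsilon)\}$ for disconnected signals.
- **Theorem 5.** If $c>3$ and $L\to\infty$, the informed Twiggy sampler has
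$$\tau_\epsilon\lesssim\log(6/\epsilon)\max\Big\{\frac{9(C_{f_0}+2)^2}{A^2}\frac{Nn}{\log^2n},\ 32N\Big\}.$$
So does informed Bayesian CART if the signal is connected.

The first two hold with probability at least $1-4/n$, and the third with probability at least $1-4/n-e^{-n/8}$.

Their proof of Theorem 3 follows Yang, Wainwright and Jordan [2]. It establishes posterior consistency, constructs canonical paths, bounds their length and congestion, bounds $\pi_{\min}=\min_T\pi(T)$, and applies spectral inequalities. Theorem 4 needs a second path ensemble. Theorem 5 uses the two-stage drift theorem of [3].

The other available route is the general theorem of Zhou and Chang [4] on unimodal targets, developed further in [5]. It bounds the mixing time by a multiple of $q^{-1}\log(1/\pi_{\min})$, where $q$ bounds from below the probability of a steep uphill move. This would save a factor $N$ in Theorem 3. It rests on a multicommodity flow, a Poincaré inequality and the same spectral bound. The later upper bounds for BART in [6] also use canonical paths.

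### What is new

The following results hold on a single event of probability at least $1-4/n$.

**Theorem A.** *If the signal is connected, Bayesian CART has*
$$\tau_\epsilon\le\lceil 8N^2\log(4N/\epsilon)\rceil .$$

**Theorem B.** *(i) If $c\ge5/2+\log D$, then for every $B$ the Twiggy sampler has*
$$\tau_\epsilon\le\lceil 4N^2D_L\log(2N^2D_L/\epsilon)\rceil .$$
*(ii) For every $B$, the informed Twiggy sampler has $\tau_\epsilon\le\lceil12N\log(6N/\epsilon)\rceil$. If $c\ge3$, it also has $\tau_\epsilon\le\lceil24N\log(4/\epsilon)\rceil$. Both bounds hold for informed Bayesian CART if the signal is connected.*

These imply the three theorems above, including their constants. Indeed, $\Lambda\ge1+2c\log n$ and $2N\le n$, so Theorem A gives Theorem 3. By (7) below, $N^2D_L\le n^{2c}$, so B(i) gives Theorem 4. The last bound in B(ii) is at most $32N\log(6/\epsilon)$, which gives Theorem 5. We need no upper bound on the coefficients, no sparsity condition and no asymptotics.

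The complete proof of the main theorem is Section 2. Its key step is to bound the *sum* of the noise weights. These weights are heavy-tailed, so their sum obeys essentially the bound that a union bound gives for their maximum. It follows that all wrong moves together are less likely than any one correct move, and the distance to $T^*$ drifts downward.

Section 4 recovers the two remaining theorems of [1] and proves the following refinement.

**Theorem C.** *If the signal is connected, Bayesian CART has $\tau_\epsilon\le\lceil8N\log(2N^3/\epsilon)\rceil$. For each $L\ge2$ there is a connected $B$ for which $\tau_{1/4}>N(L-1)/4$.*

## 2. Proof of the main theorem

Put $\delta=n^{1/2-c}$ and $R=n^{(A^2/8)\log n}$. The standing assumptions give
$$
N\delta\le\frac1{2n}\le\frac1{4N},\qquad R\ge n^{16c}. \tag{4}
$$

**Lemma 1.** *With probability at least $1-4/n$:*

1. *$W:=\sum_{v\notin B}w_v\le(N-1)\delta$;*
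2. *$w(F)\ge R$ for every set $F$ of at most $L$ nodes that meets $B$.*

*Proof.* Let $m=N-1$, $a=nm$ and $s=\sqrt{2\log a}\le2\sqrt{\log n}$. Put $U_v=\min\{e^{\xi_v^2/2},a\}$. The Gaussian tail bound $\mathbb P(|\xi_v|>x)\le e^{-x^2/2}$ gives $\mathbb P(U_v>u)\le1/u$, and
$$
\mathbb EU_v\le\frac{2s}{\sqrt{2\pi}}+ae^{-s^2/2}\le s+1,\qquad
\mathbb EU_v^2=\int_0^a2u\,\mathbb P(U_v>u)\,du\le2a .
$$
By independence and Markov's inequality for $(\sum_v U_v)^2$,
$$
\mathbb P\Big(\sum_ve^{\xi_v^2/2}\ge a\Big)=\mathbb P\Big(\sum_vU_v\ge a\Big)
\le\frac{2am+m^2(s+1)^2}{a^2}=\frac2n+\frac{(s+1)^2}{n^2}\le\frac4n .
$$
The last step uses $(1+2\sqrt{\log n})^2\le2n$ for $n\ge8$.

Now suppose that $\sum_ve^{\xi_v^2/2}<a$. The prefactor of $w_v$ in (1) lies between $n^{-c-1}$ and $n^{-c-1/2}$. Hence $W\le n^{-c-1/2}a=(N-1)\delta$. Also every $|\xi_v|\le s$, so $|z_v|\ge(A-2)\log n$ for $v\in B$. Since $|F|\le2\log n$,
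$$
\frac{\log w(F)}{\log^2n}\ge\frac{(A-2)^2}4-2(c+1)\ge\frac{A^2}6-\frac{A^2}{24}=\frac{A^2}8 .\qquad\blacksquare
$$

From now on the data are fixed and satisfy Lemma 1.

The next lemma is a special case of the classical drift-and-coupling argument. The function $G_t$ in its proof is modelled on Rosenthal [7] and Hairer and Mattingly [8].

**Lemma 2.** *Let $\Phi(T^*)=0$ and $1\le\Phi\le M$ elsewhere, and put $\Delta=K\Phi-\Phi$. Suppose that for some $\lambda\in(0,1]$,*
$$
\Delta(T)+\Delta(T^*)\le-\lambda\Phi(T)\qquad\text{for all }T\ne T^*.
$$
*Then $\tau_\epsilon\le\lceil(2/\lambda)\log(2M/\epsilon)\rceil$.*

*Proof.* Since $\Delta(T^*)\ge0$, any two distinct trees satisfy
$$\Delta(T)+\Delta(T')\le-\lambda(\Phi(T)+\Phi(T')).$$
Run two copies of $P$, with $X_0$ arbitrary and $X_0'\sim\pi$, independently until they meet and together afterwards. Let
$$G_t=(\Phi(X_t)+\Phi(X_t'))\mathbf 1\{X_t\ne X_t'\}.$$
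Since $P\Phi=\Phi+\Delta/2$, we have $\mathbb EG_{t+1}\le(1-\lambda/2)\mathbb EG_t$. The total variation distance at time $t$ is therefore at most $\mathbb P(X_t\ne X_t')\le\mathbb EG_t\le2Me^{-\lambda t/2}$. ∎

Below, the *expected increase* and *expected decrease* are the expectations of the positive and negative parts of the change in $\Phi$ in one step of $K$. Their difference is $\Delta$.

**Proof of Theorem A.** Here $T^*=B$. Take
$$
\Phi(T)=|T\setminus T^*|+2|T^*\setminus T|\le2N .
$$

*Increase.* The function $\Phi$ increases only if a noise node $v$ is added or a signal node is removed. By (2) and Lemma 1, such moves have probability at most $w_v$ and $1/R$, respectively. So at every tree the expected increase is at most
$$W+2N/R\le N\delta\le 1/(4N).$$

*Decrease.* Noise nodes have $w_v\le1/2$ and signal nodes have $w_v\ge1$. So (2) and (3) give
$$
\begin{aligned}
K&\ge 1/N&&\text{for each legal removal of a noise node},\\
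K&\ge 1/(2N)&&\text{for each legal addition of a signal node}.
\end{aligned}\tag{5}
$$
If $T\ne T^*$, such a move exists: remove a deepest node of $T\setminus T^*$, or add a shallowest node of $T^*\setminus T$. So the expected decrease is at least $1/N$.

Hence, for $T\ne T^*$,
$$
\Delta(T)+\Delta(T^*)\le-\frac1N+\frac2{4N}\le-\frac{\Phi(T)}{4N^2},
$$
and Lemma 2 finishes the proof. ∎

## 3. The Twiggy and informed samplers

A *twig* is a nonempty downward path $F$ in $V$. It is a *signal twig* if it meets $B$, and a *noise twig* otherwise. It is *addable* to $T$ if it is disjoint from $T$ and $T\cup F$ is a tree. It is *removable* if $F\subseteq T$ and $T\setminus F$ is a tree.

Each $v\notin T$ is the bottom node of exactly one addable twig. A removable twig is determined by its top node. That node has at most one child in $T$, so it is the last node of $T$ on one of the $N/2$ root-to-bottom paths of $V$. Hence at most $N/2$ twigs are removable.

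**Proposition 3.** *Let $K$ be a Metropolis–Hastings kernel whose moves add or remove a twig. Suppose that $n^{-2c}\le g\le q\le1$ and $q\ge4N\delta$, and that:*

- **(G)** *from every $T\not\supseteq B$, it adds a signal twig with probability at least $g$;*
- **(P)** *from every $T\supsetneq T^*$, it removes a noise twig with probability at least $q$.*

*Then $\tau_\epsilon\le\lceil(4N/g)\log(2N/(g\epsilon))\rceil$.*

*Proof.* A tree contains $B$ if and only if it contains $T^*$. Put $\kappa=q/g\ge1$ and
$$
\Phi(T)=\begin{cases}|T\setminus T^*|,&T\supseteq B,\\ |V\setminus T^*|+\kappa|B\setminus T|,&T\not\supseteq B.\end{cases}
$$
Like the function $V_2$ of [1], this ignores noise nodes while a signal is missing. We have $\Phi\le\kappa N\le N/g$. There are four kinds of move.

- Adding a signal twig lowers $\Phi$ by at least $\kappa$.
- Removing a noise twig lowers $\Phi$ by at least 1 if $T\supseteq B$, and otherwise leaves it unchanged.
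- Adding a noise twig $F$ with bottom node $v$ contributes at most $|F|w(F)\le|F|2^{1-|F|}w_v\le w_v$ to the expected increase. These contributions total at most $W$.
- Removals of signal twigs contribute at most $N\cdot(N/g)/R\le\delta$ in total, by (2), (4) and Lemma 1.

Therefore
$$
\Delta(T)\le N\delta-q\,\mathbf 1\{T\ne T^*\}. \tag{6}
$$
For $T\ne T^*$ this gives $\Delta(T)+\Delta(T^*)\le-q/2\le-g\Phi(T)/(2N)$. Apply Lemma 2. ∎

### Proof of Theorem B(i)

In the *Twiggy sampler*, GROW picks a level $l$ not entirely contained in $T$, with probability proportional to $D^{-l}$. It then picks a uniform node $v\notin T$ on that level and proposes the addable twig ending at $v$. PRUNE picks a uniform removable twig.

Each eligible level has probability at least $1/D_L$ and contains at most $N/2$ nodes. So every addition is proposed with probability at least $g:=1/(ND_L)$, and every removal with probability at least $1/N$. The hypothesis on $c$ gives
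$$
1/g\le NLD^L\le n^{2+2\log D}\le n^{2c-3}\le(2N\delta)^{-2}. \tag{7}
$$

By (2), the twig ending at a missing signal node is added with probability at least $\min\{g,R/N\}=g$. This is (G).

If $T\supsetneq T^*$, a deepest node of $T\setminus T^*$ is removed with probability at least $q:=\min\{1/N,\ g/(N\delta)\}$. This is (P). We have $q\ge g$, and $q\ge4N\delta$ by (4) and (7). Proposition 3 applies. ∎

### Proof of Theorem B(ii)

Put $H=n^{c-3/2}$. In the *informed Twiggy sampler*, GROW picks an addable twig $F$ with probability proportional to the score $\min\{w(F),R\}$. PRUNE picks a removable twig with probability proportional to the score $\max\{1,\min\{1/w(F),H\}\}$. *Informed Bayesian CART* does the same with one-node twigs only.

Since $W\le N\delta\le1/(2H)$, Lemma 1 determines the scores:

| | GROW | PRUNE |
|---|---|---|
| signal twig | $R$ | $1$ |
| noise twig $F$ | $w(F)$ | $H$ |

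The GROW scores of the addable noise twigs total at most $W$. We check (G) and (P) with $g=q=1/3$, which exceeds $4N\delta$ by (4).

*(G).* If $T\not\supseteq B$, some signal twig is addable. If the signal is connected, a one-node signal twig is addable. So a signal twig is proposed with probability at least $\frac12R/(R+W)\ge\frac13$. The reverse proposal has probability at least $1/(NH)$, and the posterior ratio is at least $R\ge NH$. Hence the move is accepted.

*(P).* If $T\supsetneq T^*$, a one-node noise twig is removable. So the removal of some noise twig $F$ is proposed with probability at least $\frac12H/(H+N/2)\ge\frac13$. Only noise twigs can be added to $T\setminus F$, so the reverse proposal has probability at least $w(F)/(2W)\ge w(F)$. The posterior ratio is $1/w(F)$. Hence the move is accepted.

Proposition 3 now gives the first bound.

For the second bound, let $c\ge3$, so that $(N+2)N\delta\le\frac38n^{-1/2}\le\frac16$. With $\Phi$ as in Proposition 3, put $\Psi(T^*)=0$ and $\Psi=1+\Phi/N\le2$ elsewhere. The drift $K\Psi-\Psi$ is at most $\Delta(T)/N$ at $T\ne T^*$, and at most $(N+1)\Delta(T^*)/N$ at $T^*$. By (6), the sum of these two quantities is at most
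$$
\frac{(N+2)N\delta-1/3}{N}\le-\frac1{6N}\le-\frac{\Psi(T)}{12N}.
$$
Apply Lemma 2 to $\Psi$. ∎

## 4. Complements

Nothing in this section is needed for Theorems A and B.

### Consistency

Apply (6) to the informed Twiggy sampler and average over $\pi$. Stationarity gives $\sum_T\pi(T)\Delta(T)=0$. So for every $B$,
$$
1-\pi(T^*)\le3N\delta\le\tfrac32n^{3/2-c}\le\tfrac3{16}. \tag{8}
$$
This strengthens Theorem 1 of [1], whose error term exceeds $n^{5/2-c}$.

### Slow mixing for an isolated signal

Lemma 1 also shortens the bottleneck argument for Theorem 2 of [1]. Let $L\ge2$ and $B=\{v\}$, with $v$ on level $L-1$. The set $\mathcal A=\{T:v\notin T\}$ has $\pi(\mathcal A)\le1/2$ by (8). Its total weight is at least $w(\emptyset)=1$.

Bayesian CART can leave $\mathcal A$ only from trees containing all $L-1$ strict ancestors of $v$. These trees in $\mathcal A$ have total weight at most
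$$W^{L-1}\prod_{u\ne v}(1+w_u)\le W^{L-1}e^W\le2W^{L-1}.$$
So $P$, started from $\pi(\cdot\mid\mathcal A)$, leaves $\mathcal A$ in one step with probability $b\le W^{L-1}$.

For a lazy reversible chain and $\epsilon<1/2$, the standard bounds are $\mathrm{gap}\le2b$ and $\tau_\epsilon\ge(\mathrm{gap}^{-1}-1)\log(1/(2\epsilon))$ [9, Theorems 13.10 and 12.5]. Since $W\le\frac12n^{3/2-c}$, they give
$$
\tau_\epsilon\ge\big(n^{(c-3/2)(L-1)}-1\big)\log\frac1{2\epsilon}.
$$
This exceeds the lower bound in Theorem 2 of [1].

### Proof of Theorem C

*Upper bound.* We reweight the proof of Theorem A. For $v\notin T^*$, let $\phi_v=2^h$, where $h$ is the number of strict ancestors of $v$ outside $T^*$. For $v=(l,k)\in T^*$, let $\phi_v=4^{L-l}$. Put
$$
\Phi_+=\sum_{v\in T\setminus T^*}\phi_v,\qquad\Phi_-=\sum_{v\in T^*\setminus T}\phi_v,\qquad\Phi=\Phi_++\Phi_-\le N^3 .
$$
Summing geometric series gives two facts.

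- (a) For $v\notin T^*$, the sum of $\phi$ over its strict ancestors outside $T^*$ is $\phi_v-1$.
- (b) For $v\in T^*$, the sum of $\phi$ over its strict descendants in $T^*$ is at most $\phi_v-4$.

Every node of $T\setminus T^*$ is a removable noise node or an ancestor of one. If $\Phi_+>0$, then by (a) the sum of $\phi$ over removable noise nodes is at least $(\Phi_++1)/2$.

Every node of $T^*\setminus T$ is an addable signal node or a descendant of one. If $\Phi_->0$, then by (b) the sum of $\phi$ over addable signal nodes is at least $(\Phi_-+4)/2$.

By (5), the expected decrease at $T\ne T^*$ is therefore at least $(2\Phi_++\Phi_-+2)/(4N)$.

By (a), an addable noise node has $\phi_v\le\Phi_++1$. So the expected increase at any tree is at most
$$(\Phi_++1)W+N^3/R\le(\Phi_++1)/(4N).$$
Hence $\Delta(T)+\Delta(T^*)\le-\Phi(T)/(4N)$, and Lemma 2 applies.

*Lower bound.* Let $B=T^*$ consist of the root and its whole left subtree. Start $P$ at $T^*\cup F$, where $F$ is a twig of $L-1$ nodes in the right subtree. Put $t=N(L-1)/4$.

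The probability of losing a signal node by time $t$ is at most $tN/R<1/16$. Until that happens, at least $N/4$ nodes are removable, and at most one of them lies in $F$. So each lazy step removes a node of $F$ with probability at most $2/N$.

Reaching $T^*$ takes at least $L-1$ such removals. By Markov's inequality,
$$\mathbb P(X_t=T^*)<\frac{2t}{N(L-1)}+\frac1{16}=\frac9{16}.$$
But $\pi(T^*)\ge13/16$ by (8), so $\tau_{1/4}>t$. ∎
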